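\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sclr}[2]{\langle #1,#2\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Survival in a pyramid: a short proof]{Random walks with drift inside a pyramid:
a short proof of the convergence rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walks in cones; Survival probabilities; Laplace transform; Pyramids}

\begin{document}

\begin{abstract}
Let $\tau$ be the exit time of a random walk from a polyhedral cone containing the
drift in its interior. Garbit and Raschel found the exponential rate at which
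$\PP(\tau>n)$ approaches $\PP(\tau=\infty)$. We give a short, self-contained proof
of their theorem, using only an exponential change of measure, the tangent
inequality for convex functions and the strong law of large numbers. The proof also
simplifies the formula for the rate: it is enough to minimize the Laplace transform
along the normal line of each face.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection*{A first look at the result}
Let $(S_n)_{n\geq0}$ be a random walk in $\RR^d$ with i.i.d.\ increments
$X_1,X_2,\ldots$ of law $\mu$, and write $\PP^x$ for its law when $S_0=x$. Given a
cone $K$ and a point $x\in K$, put $\tau=\inf\{n>0 \mid S_n\notin K\}$ and
\begin{equation*}
   \Delta_n=\PP^x(\tau>n)-\PP^x(\tau=\infty)=\PP^x(n<\tau<\infty).
\end{equation*}
Suppose that $K$ is polyhedral and that the drift $m=\EE X_1$ lies in its interior
$K^o$. Garbit and Raschel \cite{GR-pyr} proved that $\Delta_n=\rho^nB_n$, with an
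explicit $\rho\in(0,1)$, where $\sqrt[n]{B_n}\to1$ and $B_n\to0$. They had earlier
treated small step walks in an orthant \cite[Thm~4]{GR-rat}. Estimates of this form
imply that the generating function of the survival probabilities is not rational.

The proof in \cite{GR-pyr} tilts the walk, once for each face, so that the drift
points \emph{out of} the cone. Two substantial inputs are then needed. The first is
a uniform estimate on overshoots, derived from the arithmetic and non-arithmetic
renewal theorems. The second is the survival estimate for a drift outside the cone
\cite[Thm~3]{GR-rat}, which builds on \cite{GR-exit}; even its simplified proof in
\cite{GR-rat} uses the functional central limit theorem and the oscillation of
centered walks.

This note uses neither input. We observe that for the face which is easiest to
cross, a nearly optimal tilt leaves the drift \emph{inside} the cone. The tilted
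walk then survives forever with positive probability, and the law of large numbers
is enough to conclude.

\subsection*{Notation and assumptions}
The Laplace transform of $\mu$, the dual cone of $K$ and the half-space with inner
unit normal $u$ are denoted by
\begin{gather*}
   L(t)=\EE\bigl(e^{\sclr{t}{X_1}}\bigr),\qquad
   K^*=\{z\in\RR^d \mid \sclr{z}{y}\geq0 \text{ for all } y\in K\},\\
   D_u=\{y\in\RR^d \mid \sclr{y}{u}\geq0\}.
\end{gather*}
Here are the hypotheses of \cite{GR-pyr}, numbered as in that paper.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{A1} $K$ is a \emph{pyramid}: $K=\bigcap_{u\in S}D_u$ for a finite set
$S$ of unit vectors, and $K^o\neq\emptyset$.
\item\label{A2} No linear hyperplane has full $\mu$-measure.
\item\label{A3} $\PP^0(\tau>k,\,S_k\in K^o)>0$ for some $k\geq1$.
\item\label{A4} $L(t)<\infty$ for every $t\in\RR^d$.
\item\label{A5} $\PP(X_1\in K)<1$.
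\end{enumerate}

\subsection*{Precise statement}

\begin{thm}
\label{thm:main}
Suppose that \ref{A1}--\ref{A5} hold and that $m\in K^o$. Let $S'$ be the set of
those $u\in S$ for which $s\mapsto L(su)$ takes the value $1$ at some $s_u<0$. Then
$S'\neq\emptyset$, each $s_u$ is unique, and for every $x\in K$,
\begin{equation*}
   \PP^x(\tau>n)=\PP^x(\tau=\infty)+\rho^nB_n,
   \qquad \sqrt[n]{B_n}\to1,\qquad B_n\to0,
\end{equation*}
where, with $t_u=s_uu$,
\begin{equation}
\label{eq:rho}
   \rho=\max_{u\in S'}\min_{z\in K^*}L(t_u+z)
       =\max_{u\in S'}\min_{s\in\RR}L(su)\in(0,1).
\end{equation}
\end{thm}

Apart from the second expression in \eqref{eq:rho}, this is \cite[Thm~1]{GR-pyr}.

\begin{rem}
Hypothesis \ref{A2} will not be used. Only the two maxima in \eqref{eq:rho} are
claimed to agree, not their individual terms. The proof in \cite{GR-pyr} also yields
a rate for each separate face; these rates are not part of the theorem, and we do
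not need them.
\end{rem}

Several ingredients below are borrowed. The union bound over the faces and the
description of $S'$ (Lemma~\ref{lem:lines}) come from \cite{GR-pyr}. The positivity
of the escape probability (Lemma~\ref{lem:escape}) is \cite[Lem.~8]{GR-rat}, and we
include its short proof. Tilting and then applying the law of large numbers is the
classical route to the lower bound in Cram\'er's theorem. Locating a tilted drift by
convexity is in the spirit of Ney's dominating points \cite{Ney}, and is done in
\cite{GR-exit} at the minimum of $L$ on $K^*$. In dimension one, the rate $\min L$
is classical; see for instance \cite[Thm~4]{BF} for bounded jumps. Finally, Nguyen
and Wachtel \cite{NW} tilt an interior drift onto an axis to count the walks of one
quadrant model that end on a line. The step that shortens the proof, and that we
have not seen in these works, is Lemma~\ref{lem:inside}.

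\section{Two examples}

The second expression in \eqref{eq:rho} involves only the laws of the real random
variables $\sclr{X_1}{u}$, so it is easy to evaluate. In both examples we assume the
hypotheses of Theorem~\ref{thm:main}.

\subsection{Small steps in an orthant}
Let $K=[0,\infty)^d$, and suppose that the $i$th coordinate of $X_1$ takes the
values $1,0,-1$ with probabilities $p_i^+,p_i^0,p_i^-$ summing to one. Whatever the
dependence between the coordinates,
\begin{equation*}
   \rho=\max_{i\,:\,p_i^->0}\Bigl(p_i^0+2\sqrt{p_i^+p_i^-}\Bigr).
\end{equation*}
This contains the formulas for the weighted five-step model in
\cite[Sec.~2.2]{GR-pyr}.

\subsection{Gaussian steps}
If $\mu$ is normal with mean $m$ and identity covariance, then $S'=S$ and
$L(su)=\exp(s\sclr{m}{u}+s^2/2)$. Since $\min_{u\in S}\sclr{m}{u}$ is the distance
from $m$ to $\partial K$, every pyramid satisfies
\begin{equation*}
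   \rho=\exp\bigl(-\tfrac12\operatorname{dist}(m,\partial K)^2\bigr).
\end{equation*}
For planar wedges this was computed in \cite[Sec.~2.4]{GR-pyr}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Outline of the proof}
Let $\gamma$ be the second maximum in \eqref{eq:rho}, and let $u$ attain it.
Lemma~\ref{lem:inside} shows that tilting in the direction $-u$, by a little less
than the optimal amount, produces a drift in $K^o$ that is almost orthogonal to $u$.
This has two consequences. First, the two maxima in \eqref{eq:rho} are equal
(Lemma~\ref{lem:formula}). Second, with probability at least of order $\gamma^n$ the
walk survives $n$ steps and ends close to $\partial D_u$, from where a few more
steps take it out of $K$ (Lemma~\ref{lem:lower}). The matching upper bound is a
union bound over the faces (Lemma~\ref{lem:upper}).

\subsection{Keeping the drift inside}
By \ref{A4}, the function $L$ is smooth and convex, with
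$\nabla L(t)=\EE(X_1e^{\sclr{t}{X_1}})$. It therefore lies above its tangent planes:
\begin{equation}
\label{eq:tangent}
   L(t')\geq L(t)+\sclr{\nabla L(t)}{t'-t},\qquad t,t'\in\RR^d.
\end{equation}
Note that $S\subset K^*$, and that $y\in K^o$ if and only if $\sclr{y}{v}>0$ for all
$v\in S$. For $v\in S$, set $\phi_v(s)=L(sv)$.

\begin{lem}
\label{lem:lines}
We have $S'=\{v\in S \mid \PP(X_1\in D_v)<1\}\neq\emptyset$. For $v\in S'$, the root
$s_v$ is unique, and $\phi_v$ is strictly convex and attains its minimum at a point
$a_v\in(s_v,0)$, with $\phi_v(a_v)\in(0,1)$.
\end{lem}

\begin{proof}
For $v\in S$ we have $\phi_v(0)=1$ and $\phi_v'(0)=\sclr{m}{v}>0$. In particular
$\sclr{X_1}{v}$ is not almost surely zero, so $\phi_v''>0$. If $\sclr{X_1}{v}\geq0$
almost surely, then $\phi_v$ is strictly increasing and $v\notin S'$. Otherwise
$\phi_v(s)\to\infty$ as $s\to-\infty$, and strict convexity gives $s_v$ and $a_v$ as
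stated. By \ref{A5}, the second case occurs for some $v\in S$.
\end{proof}

For the rest of the proof, fix $u\in S'$ such that
\begin{equation*}
   \phi_u(a_u)=\gamma:=\max_{v\in S'}\phi_v(a_v)\in(0,1).
\end{equation*}

\begin{lem}
\label{lem:inside}
If $a_u<s<0$, then $\nabla L(su)\in K^o$.
\end{lem}

\begin{proof}
Let $g=\nabla L(su)$, so that $\sclr{g}{u}=\phi_u'(s)>0$. For $v\in S'$, the choice
of $u$ and \eqref{eq:tangent} give
\begin{equation*}
   L(su)\geq\gamma\geq L(a_vv)\geq L(su)+a_v\sclr{g}{v}-s\sclr{g}{u}.
\end{equation*}
Hence $a_v\sclr{g}{v}\leq s\sclr{g}{u}<0$, and $\sclr{g}{v}>0$ because $a_v<0$. For
$v\in S\setminus S'$, the variable $\sclr{X_1}{v}$ is non-negative with positive
mean, so again $\sclr{g}{v}=\EE\bigl(\sclr{X_1}{v}e^{s\sclr{u}{X_1}}\bigr)>0$.
\end{proof}

\begin{lem}
\label{lem:formula}
We have $\max_{v\in S'}\min_{z\in K^*}L(t_v+z)=\gamma$.
\end{lem}

\begin{proof}
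Let $v\in S'$. Some closed ball of center $m$ and radius $r>0$ lies in $K$, so
$\sclr{m}{z}\geq r\Vert z\Vert$ for $z\in K^*$. By \eqref{eq:tangent} at $t=0$, it
follows that $L(t_v+z)\geq1+\sclr{m}{t_v}+r\Vert z\Vert$ on $K^*$, so the minimum
exists. Taking $z=(a_v-s_v)v\in K^*$ shows that it is at most
$\phi_v(a_v)\leq\gamma$.

Now let $g=\nabla L(a_uu)$. Then $\sclr{g}{u}=\phi_u'(a_u)=0$, and letting
$s\downarrow a_u$ in Lemma~\ref{lem:inside} gives $g\in K$. By \eqref{eq:tangent} at
$t=a_uu$, we get $L(t_u+z)\geq\gamma+\sclr{g}{z}\geq\gamma$ for all $z\in K^*$.
\end{proof}

\subsection{Change of measure and the two bounds}
For $t\in\RR^d$, let $\PP_t^x$ be the law of the walk started at $x$ whose
increments have law $L(t)^{-1}e^{\sclr{t}{y}}\mu(dy)$. Its drift is
$m_t=\nabla L(t)/L(t)$. Multiplying the densities of the first $n$ increments gives
Cram\'er's formula: for any event $A$ determined by $S_1,\ldots,S_n$,
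\begin{equation}
\label{eq:cramer}
   \PP^x(A)=L(t)^n\,\EE_t^x\bigl(e^{\sclr{t}{x-S_n}}\mathbf{1}_A\bigr).
\end{equation}
Fix $x\in K$ and put $B_n=\Delta_n/\gamma^n$.

\begin{lem}[Upper bound]
\label{lem:upper}
We have $B_n\to0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lines}, the walk almost surely never leaves $D_v$ when
$v\in S\setminus S'$. Let $v\in S'$. On the event $\{S_k\notin D_v\}$ we have
$\sclr{v}{x-S_k}>0$. Since $a_v<0$, formula \eqref{eq:cramer} with $t=a_vv$ yields
\begin{equation*}
   \PP^x(\tau=k,\,S_k\notin D_v)\leq\gamma^k\,\PP^x_{a_vv}(\tau=k).
\end{equation*}
Summing over $k>n$ and $v\in S'$, and using $\gamma^k\leq\gamma^n$, we obtain
\begin{equation*}
   B_n\leq\sum_{v\in S'}\PP^x_{a_vv}(n<\tau<\infty).
\end{equation*}
The right-hand side tends to $0$, because the events $\{n<\tau<\infty\}$ decrease to
the empty set.
\end{proof}

\begin{lem}[Lower bound]
\label{lem:lower}
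We have $\liminf_{n\to\infty}\sqrt[n]{B_n}\geq1$.
\end{lem}

\begin{proof}
Since $u\in S'$, there is $\delta>0$ such that
$p=\PP(\sclr{X_1}{u}\leq-\delta)>0$. Let $\epsilon>0$. As $\phi_u'(a_u)=0$, we can
choose $t=su$ with $s\in(a_u,0)$ so close to $a_u$ that
$\sclr{m_t}{u}=\phi_u'(s)/\phi_u(s)<\epsilon\delta$. Consider the event
\begin{equation*}
   A_n=\{\tau>n,\ \sclr{S_n}{u}<\epsilon\delta n\}.
\end{equation*}
By the law of large numbers, $\PP_t^x(A_n)\to\PP_t^x(\tau=\infty)$. This limit is
positive by Lemma~\ref{lem:escape} below, since $m_t\in K^o$ by
Lemma~\ref{lem:inside}.

If $A_n$ occurs and each of the next $\lceil\epsilon n\rceil$ increments satisfies
$\sclr{X_i}{u}\leq-\delta$, then the walk leaves $D_u$, and so $n<\tau<\infty$.
Moreover $L(t)\geq\gamma$, and $\sclr{t}{S_n}\leq0$ on $A_n$ because
$S_n\in K\subset D_u$. Independence and \eqref{eq:cramer} thus give
\begin{equation*}
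   \Delta_n\geq p^{\lceil\epsilon n\rceil}\,\PP^x(A_n)
   \geq p^{\lceil\epsilon n\rceil}\,\gamma^n\,e^{\sclr{t}{x}}\,\PP_t^x(A_n).
\end{equation*}
Therefore $\liminf\sqrt[n]{B_n}\geq p^{\epsilon}$. Since $p$ does not depend on
$\epsilon$, we conclude by letting $\epsilon\to0$.
\end{proof}

Lemma~\ref{lem:upper} also implies $\limsup\sqrt[n]{B_n}\leq1$. Theorem~\ref{thm:main}
thus follows from Lemmas~\ref{lem:lines}--\ref{lem:lower}, with $\rho=\gamma$. It
only remains to prove the standard fact used in the lower bound.

\begin{lem}[Escape]
\label{lem:escape}
If $m_t\in K^o$, then $\PP_t^x(\tau=\infty)>0$ for every $x\in K$.
\end{lem}

\begin{proof}
Let $h(y)=\min_{v\in S}\sclr{y}{v}$. Then $K=\{h\geq0\}$, $K^o=\{h>0\}$ and
$h(y+y')\geq h(y)+h(y')$. By \ref{A3} and \eqref{eq:cramer}, there are $k\geq1$ and
$\eta>0$ such that
\begin{equation*}
   q=\PP_t^0\bigl(\tau>k,\ h(S_k)\geq\eta\bigr)>0.
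\end{equation*}
By the strong law of large numbers, $h(S_n)/n\to h(m_t)>0$ almost surely under
$\PP_t^0$. Hence $\inf_nh(S_n)$ is almost surely finite, and for some integer
$j\geq1$,
\begin{equation*}
   q'=\PP_t^0\bigl(h(S_n)\geq-j\eta\text{ for all }n\bigr)>0.
\end{equation*}
Start from $x$, and follow $j$ blocks of $k$ increments as in the first event. The
walk stays in $K$ and arrives at a point where $h\geq j\eta$. If the remaining
increments are as in the second event, it never leaves $K$. By independence,
$\PP_t^x(\tau=\infty)\geq q^jq'>0$.
\end{proof}

\end{document}
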